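# An elementary first-order proof of logarithmic stability for the Oseen equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badra, Caubet and Dardé proved that a solution of the Oseen equations is determined with logarithmic stability by its velocity on an open set, or by its velocity and traction on part of the boundary. We give a short proof that quotes no Carleman estimate. In quaternion notation the Stokes operator is $D(Dv+p)$, where $D$ is the Dirac operator. One weighted inequality for $D$, proved by integration by parts, is then enough. The proof also nearly doubles the exponents of the logarithm and lowers the dependence on the coefficients from doubly to singly exponential.

## 1. The theorem and what is new

Let $N\in\{2,3\}$ and let $\Omega\subset\mathbb R^N$ be a bounded connected open set with $C^2$ boundary and outer normal $n$. Let $\omega\subset\Omega$ and $\Gamma\subset\partial\Omega$ be nonempty open subsets. Fix $\nu>0$, and let $r>2$ if $N=2$ and $r=3$ if $N=3$. Consider a solution of

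$$-\nu\Delta v+(a\cdot\nabla)v+bv+\nabla p=f,\qquad \operatorname{div}v=d, \tag{1}$$

where $a$ is a vector field and $b$ is a matrix field. Let $m,M>0$ satisfy

$$\max\{1,\|a\|_{L^\infty(\Omega)},\|b\|_{L^r(\Omega)}\}\le m,\qquad \|v\|_{H^2(\Omega)}+\|p\|_{H^1(\Omega)}\le M .$$

Write $\|\cdot\|_G$ for the norm of $L^2(G)$, and $\sigma=\nu(\nabla v+\nabla v^{T})-pI$ for the stress. For $\delta>0$, the two kinds of observation are

$$\|f\|_\Omega+\|d\|_{H^1(\Omega)}+\|v\|_\omega\le\delta, \tag{Int}$$

$$\|f\|_\Omega+\|d\|_{H^1(\Omega)}+\|v\|_{H^{3/2}(\Gamma)}+\|\sigma n\|_{H^{1/2}(\Gamma)}\le\delta. \tag{Bdy}$$

Put $L=\ln(1+M/\delta)$. The main theorem of [1] is the following. Connectedness of $\Omega$ is implicit there, and is necessary.

**Theorem A** (Badra–Caubet–Dardé [1, Theorem 1.2]). *Let $a=z_1\in L^\infty$ and $b=\nabla z_2$ with $z_2\in W^{1,r}$, and let $K\ge e^{e^m}$. Under (Int) or (Bdy),*
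$$\|v\|_\Omega\le CKM/L.$$
*Under (Bdy), also*
$$\|\operatorname{curl}v\|_\Omega+\|p-\operatorname{div}v\|_\Omega\le CKM/L^{1/2}.$$

We prove a stronger statement.

**Theorem 1.** *For each $\kappa\in(0,1)$ there is $C=C(\Omega,\omega,\Gamma,\nu,r,\kappa)$ such that, under (Int) or (Bdy),*

$$\|v\|_\Omega\le \frac{e^{Cm}M}{L^{2\kappa}},\qquad \|v\|_{H^1(\Omega)}+\|p-c\|_\Omega\le \frac{e^{Cm}M}{L^{\kappa}} .$$

*Here $c=0$ under (Bdy), and $c$ is a suitable constant under (Int).*

Theorem A follows by taking $\kappa=1/2$, since $e^{Cm}\le C'e^{e^m}$. Vanishing data are covered by letting $\delta\to0$. The Navier–Stokes estimates [1, Theorem 1.3] follow too, because the difference of two Navier–Stokes solutions satisfies (1).

### Previous results

Uniqueness is due to Fabre and Lebeau [6]. Lin, Uhlmann and Wang [12] proved local three-ball inequalities. Boulakia, Egloffe and Grandmont [2] obtained global logarithmic estimates for the Stokes system when the pressure is also observed. Choulli and Takase [4] gave a short proof of such an estimate with a drift. They assume a Lipschitz drift, $p\in H^2$, and observation of both $p$ and $\partial_np$, so their result does not cover Theorem A.

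The only proof of Theorem A that I know is the original one. It takes the curl and the divergence of (1). Since $a$ is merely bounded, this gives Poisson equations with sources in $H^{-1}$. The proof therefore imports the two-parameter Carleman estimate of Imanuvilov and Puel [10] for such sources, and applies it to three equations. It also uses a Fursikov–Imanuvilov weight [7], built by Morse theory, and extends the solution, the coefficients and the weight across the whole boundary.

### What is new

We never differentiate the equation. The first-order form of (1) has its source in $L^2$, and the $H^{-1}$ Carleman estimate is replaced by the short computation in Lemma 2. No Morse function is needed, since our weights come from quadratic polynomials and an arbitrary defining function of $\Omega$. The only extension is by zero across a piece of $\Gamma$.

The quoted tools are the Sobolev, Poincaré and interpolation inequalities and the trace theorem. The better exponents and constant in Theorem 1 come from the same argument, and to my knowledge they are new for (1).

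The individual devices have precedents. The quaternionic form of the Stokes system is used by Gürlebeck and Sprößig [9]. For Carleman estimates for the Dirac operator, and related approaches to unique continuation for elliptic systems, see Jerison [11], Eller [5] and Weck [14]. Reaching the boundary through a thin layer follows the work of Phung [13] and Bourgeois [3] on the Laplacian.

### Conventions

The letter $C$ denotes constants depending only on the data listed in Theorem 1 and on fixed geometric choices. The letter $\Lambda$ denotes constants of the form $e^{Cm}$. Both may increase from line to line. In particular, $\Lambda$ absorbs factors $Cm$ and fixed powers of itself.

We assume $\nu=1$. To arrange this, divide $p,f,a,b$ by $\nu$ and multiply $m,M,\delta$ by $\max(1,1/\nu)$.

Throughout, $U=(v,\nabla v,p)$, and $G$ is either a ball or $\Omega$. Hölder's inequality and the embedding $H^1\subset L^{2r/(r-2)}$ give

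$$\|bu\|_G\le Cm\|u\|_{H^1(G)}. \tag{2}$$

## 2. The first-order form of the equation

Let $\mathbb H=\mathbb R\oplus\mathbb R^3$ be the quaternions, with Euclidean inner product $\langle\cdot,\cdot\rangle$. Regard $\mathbb R^N$ as the span of $e_1,\dots,e_N$ in $\mathbb R^3$. The product of two vectors is $xy=-x\cdot y+x\times y$, and left multiplication by a vector is a skew-symmetric map of $\mathbb H$.

Hence the Dirac operator $D=\sum_{j=1}^N e_j\partial_j$ is formally symmetric and $D^2=-\Delta$. It follows that

$$\|Du\|_G=\|\nabla u\|_G\qquad\text{for }u\in H^1_0(G;\mathbb H). \tag{3}$$

We have $Dp=\nabla p$ and $Dv=-d+\operatorname{curl}v$. (For $N=2$ the curl is a multiple of $e_3$.) Set

$$W=Dv+p=(p-d)+\operatorname{curl}v .$$

Then (1) gives

$$DW=f-(a\cdot\nabla)v-bv,\qquad \max(|Dv|,|p|)\le|W|+|d|. \tag{4}$$

## 3. Weighted inequalities

Let $\psi\in C^2(\overline G)$ vanish on $\partial G$ and satisfy $0<\psi\le1$ and $|\nabla\psi|\le1$ in $G$. Assume that all zeros of $\nabla\psi$ in $\overline G$ lie in an open set $S\subset G$. In this section constants may depend on $G,\psi,S$.

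For $s,\lambda\ge1$ define

$$\varphi=se^{\lambda\psi},\qquad \rho_k=\varphi^{k/2}e^{\varphi},\qquad [u]_k=\|\rho_ku\|_G .$$

Since $\varphi\ge1$, the norms $[u]_k$ increase with $k$. For $|k|\le1$,

$$\nabla\rho_k=\mu\rho_k\nabla\psi,\qquad\text{where}\quad 0<\mu=\lambda(\varphi+k/2)\le2\lambda\varphi .$$

Applying (3) to $\rho_ku$ therefore gives

$$[\nabla u]_k\le[Du]_k+4\lambda[u]_{k+2}\qquad\text{for }|k|\le1,\ u\in H^1_0(G;\mathbb H). \tag{5}$$

**Lemma 2.** *There is $C$ such that for $\lambda\ge C$, $s\ge1$, $k\in\{0,1\}$ and $u\in H^1_0(G;\mathbb H)$,*

$$[u]_{k+1}\le C\lambda^{-1}[Du]_k+C[1_Su]_{k+1}.$$

*Proof.* By density, let $u\in C_c^\infty$. Put $w=\rho_ku$, $g=\nabla\psi$ and $F=\rho_kDu=Dw-\mu gw$. Since $-ge_j=g_j+e_j\times g$ and $gg=-|g|^2$,

$$-gF=Xw+Tw-\mu|g|^2w,\qquad X=\sum_j g_j\partial_j,\quad T=\sum_j(e_j\times g)\,\partial_j .$$

Take the inner product with $Xw$, use $\langle-gF,Xw\rangle\le|Xw|^2+\frac14|F|^2$, and integrate. Since $\langle w,Xw\rangle=\frac12X|w|^2$, we obtain

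$$\frac12\int\operatorname{div}(\mu|g|^2g)\,|w|^2\le\frac14[Du]_k^2-\int\langle Tw,Xw\rangle . \tag{6}$$

On the left, $\nabla\mu=\lambda^2\varphi g$ gives $\operatorname{div}(\mu|g|^2g)\ge(\lambda^2|g|^4-C\lambda)\varphi$.

The last integral in (6) is a sum of terms $\int\langle A\partial_jw,\partial_lw\rangle$, where $A$ is left multiplication by the $C^1$ vector field $g_l\,(e_j\times g)$. Since $A$ is skew-symmetric, the second derivatives cancel when we integrate by parts:

$$\begin{aligned}
2\int\langle A\partial_jw,\partial_lw\rangle&=\int\big(\langle A\partial_jw,\partial_lw\rangle-\langle A\partial_lw,\partial_jw\rangle\big)\\
&=\int\big(\langle(\partial_lA)w,\partial_jw\rangle-\langle(\partial_jA)w,\partial_lw\rangle\big).
\end{aligned}$$

Thus $\big|\int\langle Tw,Xw\rangle\big|\le C\int|w||\nabla w|$. By Cauchy–Schwarz and (5),

$$\int|w||\nabla w|\le[u]_{k+1}[\nabla u]_{k-1}+2\lambda[u]_{k+1}^2\le[Du]_k^2+7\lambda[u]_{k+1}^2 .$$

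Since $1\le C(|g|^4+1_S)$ on $G$, inequality (6) now yields

$$\lambda^2[u]_{k+1}^2\le C[Du]_k^2+C\lambda[u]_{k+1}^2+C\lambda^2[1_Su]_{k+1}^2 .$$

For large $\lambda$ the middle term is absorbed. ∎

By (5), a derivative costs a factor $\lambda\varphi$. Two uses of Lemma 2 gain $\lambda^2\varphi$. The spare factor $\lambda$ absorbs the lower-order terms of (1).

**Lemma 3.** *There is $C_0\ge4$ such that, for $\lambda=C_0m$ and $s\ge1$, every compactly supported solution $(v,p)\in H^2(G)\times H^1(G)$ of (1) satisfies*

$$[U]_0\le C\lambda\big([f]_2+[d]_2+[1_SU]_2\big).$$

*Proof.* Put
$$Y=[\nabla v]_0+\lambda[v]_2+[p]_0,\qquad Z=\lambda\big([f]_2+[d]_2+[1_SU]_2\big).$$
Use (5) with $k=0$ and Lemma 2 for $v$ with $k=1$. Then use (4), and finally Lemma 2 for $W$ with $k=0$, noting that $|W|\le C|U|$. This gives

$$Y\le C\big([Dv]_1+[p]_1+Z\big)\le C\big([W]_1+Z\big)\le C\big(\lambda^{-1}[DW]_0+Z\big).$$

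By (4) and (2),

$$[DW]_0\le[f]_0+m[\nabla v]_0+Cm\|e^\varphi v\|_{H^1(G)}\le Z+CmY .$$

Hence $Y\le C(m/\lambda)Y+CZ$. For $C_0$ large, $[U]_0\le Y\le CZ$. ∎

Fix this $\lambda$ and put $\theta=e^{-\lambda}$, so that $1/\theta\le\Lambda$. A cutoff now removes the support condition.

**Lemma 4.** *Let $(v,p)\in H^2(G)\times H^1(G)$ solve (1). Suppose that $\|U\|_G\le C$ and $\|f\|_G+\|d\|_G+\|U\|_S\le E$, where $E>0$. Then for $0<\varepsilon\le1$,*

$$\|U\|_{\{\psi>\varepsilon\}}\le\Lambda\,\varepsilon^{-3}E^{\theta\varepsilon}.$$

*Proof.* Fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $0$ below $1/4$ and to $1$ above $1/2$. Put $\chi=\chi_0(\psi/\varepsilon)$. The quantities $U,f,d$ associated with the compactly supported pair $(\chi v,\chi p)$ differ from $\chi U,\chi f,\chi d$ by at most

$$Cm\varepsilon^{-2}|U|\,1_{\{\psi\le\varepsilon/2\}}.$$

Let $t=se^{\lambda\varepsilon/2}$. Then $\varphi\le t$ on $\{\psi\le\varepsilon/2\}$ and $\varphi\le se^\lambda$ everywhere. Since $\lambda\ge4$, we also have $\varphi\ge t+2s\varepsilon$ on $\{\psi>\varepsilon\}$. So Lemma 3 gives

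$$e^{t+2s\varepsilon}\|U\|_{\{\psi>\varepsilon\}}\le\Lambda s\big(\varepsilon^{-2}e^t+e^{se^\lambda}E\big).$$

Using $s\le e^{s\varepsilon}/\varepsilon$, we get

$$\|U\|_{\{\psi>\varepsilon\}}\le\Lambda\varepsilon^{-3}e^{-s\varepsilon}\big(1+e^{se^\lambda}E\big)$$

for $s\ge1$. This also holds for every real $s<1$, because $\|U\|_G\le C$. Take $s=\theta\ln(1/E)$. ∎

## 4. Proof of Theorem 1

By homogeneity assume $M=1$. If $L\le1$ the theorem is trivial. So assume $L>1$, which gives $\delta<1$ and $\delta\le2e^{-L}$.

### Step 1. Smallness on one ball

We change $p$ by a constant under (Int), and change $(v,p)$ by $O(\delta)$ in $H^2\times H^1$ under (Bdy). The result will be a solution of (1) on a connected open set $\mathcal O\supset\Omega$ such that

$$\|U\|_{H^1(\mathcal O)}\le C,\qquad \|f\|_{\mathcal O}+\|d\|_{\mathcal O}+\|U\|_{B_0}\le Cm\delta^{1/4}. \tag{7}$$

The set $\mathcal O$ and the ball $B_0\subset\mathcal O$ will depend only on the geometry.

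*Under (Int).* Take $\mathcal O=\Omega$ and a ball $B_0$ of radius $R$ whose double $2B_0$ lies in $\omega$. The interpolation inequality $\|v\|_{H^1}^2\le C\|v\|_{L^2}\|v\|_{H^2}$ on $2B_0$, followed by (1) and (2), gives

$$\|v\|_{H^1(2B_0)}\le C\delta^{1/2},\qquad\|\nabla p-\Delta v\|_{2B_0}\le Cm\delta^{1/2}.$$

Let $p_h$ be the mollification of $p$ at scale $h=R\delta^{1/4}$. Then

$$\|p-p_h\|_{B_0}\le h\|\nabla p\|_{2B_0}\le C\delta^{1/4},$$
$$\|\nabla p_h\|_{B_0}\le Cm\delta^{1/2}+Ch^{-1}\|\nabla v\|_{2B_0}\le Cm\delta^{1/4}.$$

Subtract from $p$ the mean $c$ of $p_h$ on $B_0$, which satisfies $|c|\le C$. Poincaré's inequality gives (7).

*Under (Bdy).* On $\Gamma$ write $\nabla v=\nabla_\tau v+\partial_nv\otimes n$. The tangential gradient $\nabla_\tau v$ depends only on $v|_\Gamma$ and satisfies $(\nabla_\tau v)n=0$. With $\alpha=n\cdot\partial_nv$, the definitions of $d$ and $\sigma$ give, in turn,

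$$\alpha=d-\operatorname{tr}\nabla_\tau v,\qquad p=2\alpha-n\cdot\sigma n,\qquad \partial_nv=\sigma n-(\nabla_\tau v)^Tn+(p-\alpha)n .$$

Take a ball $Q$ centred on $\Gamma$ with $\overline{2Q}\cap\partial\Omega\subset\Gamma$, and $\zeta\in C_c^\infty(2Q)$ equal to $1$ on $Q$. Since $n$ is $C^1$, these formulas show that $\zeta\,(v,\partial_nv,p)$ has norm at most $C\delta$ in

$$H^{3/2}(\partial\Omega)\times H^{1/2}(\partial\Omega)\times H^{1/2}(\partial\Omega).$$

The trace map $(v,p)\mapsto(v,\partial_nv,p)$ from $H^2(\Omega)\times H^1(\Omega)$ to this space has a bounded right inverse [8, Theorem 1.5.1.2]. So some pair $(v_0,p_0)$ of norm at most $C\delta$ has the same three traces as $(v,p)$ on $Q\cap\partial\Omega$.

Replace $(v,p)$ by $(v-v_0,p-p_0)$. Its extension by zero to $\mathcal O=\Omega\cup Q$ lies in $H^2(\mathcal O)\times H^1(\mathcal O)$. Extend $a$ and $b$ by zero as well. By (2), the new sources $f,d$ have $L^2$ norm at most $Cm\delta$. Fix a ball $B_0\subset Q\setminus\overline\Omega$. Then $U=0$ on $B_0$, and (7) holds.

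### Step 2. Smallness in the interior

We claim that for each fixed open $S\Subset\mathcal O$,

$$\|U\|_S\le\Lambda\delta^{1/\Lambda}. \tag{8}$$

By connectedness and compactness, $S$ is covered by finitely many balls $B_0,B_1,\dots,B_J$ such that, for $j\ge1$, the ball $B_j=B(x_j,R_j)$ satisfies

$$2B_j\subset\mathcal O,\qquad x_j\in V_{j-1}:=B_0\cup\dots\cup B_{j-1}.$$

Apply Lemma 4 on $G=2B_j$, with $\psi$ a small multiple of $4R_j^2-|x-x_j|^2$. The only critical point of $\psi$ lies in $G\cap V_{j-1}$, and $B_j=\{\psi>\varepsilon\}$ for a fixed $\varepsilon$. So a bound of the form (8) on $V_{j-1}$ gives one on $V_j$. Induction from (7) proves the claim.

### Step 3. The boundary layer

Let $\psi\in C^2(\overline\Omega)$ be a defining function of $\Omega$. That is, $\psi>0$ in $\Omega$, while $\psi=0$ and $\nabla\psi\ne0$ on $\partial\Omega$. Scale it so that $\psi\le1$ and $|\nabla\psi|\le1$. Its critical points lie in some open $S\Subset\Omega$. Thus (7), (8), Lemma 4 and $\delta\le2e^{-L}$ give

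$$\|U\|_{\{\psi>\varepsilon\}}\le\Lambda\varepsilon^{-3}e^{-\varepsilon L/\Lambda}.$$

Choose $\varepsilon=L^{-\kappa}$. Use $e^{-x}\le q!\,x^{-q}$ with an integer $q\ge5\kappa/(1-\kappa)$, for which $(\varepsilon L)^{-q}\le\varepsilon^5$. Then

$$\|U\|_{\{\psi>\varepsilon\}}\le\Lambda\varepsilon^2. \tag{9}$$

It remains to treat the layer $\{\psi\le\varepsilon\}$. The Lipschitz function $\min(\psi,\varepsilon)$ vanishes on $\partial\Omega$, and its gradient is $1_{\{\psi\le\varepsilon\}}\nabla\psi$ almost everywhere. So for any $u\in H^1(\Omega)$,

$$\int_{\{\psi\le\varepsilon\}}|\nabla\psi|^2|u|^2=-\int_\Omega\min(\psi,\varepsilon)\operatorname{div}\big(|u|^2\nabla\psi\big)\le C\varepsilon\|u\|_\Omega\|u\|_{H^1(\Omega)}.$$

Since $1\le C(|\nabla\psi|^2+\psi)$ on $\overline\Omega$, the same bound holds for $\int_{\{\psi\le\varepsilon\}}|u|^2$. Adding $\|u\|^2_{\{\psi>\varepsilon\}}$ and dividing by $\|u\|_\Omega$ gives

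$$\|u\|_\Omega\le\|u\|_{\{\psi>\varepsilon\}}+C\varepsilon\|u\|_{H^1(\Omega)}.$$

Apply this first to $u=U$ and then to $u=v$. By (7) and (9),

$$\|U\|_\Omega\le\Lambda\varepsilon,\qquad\|v\|_\Omega\le\Lambda\varepsilon^2+C\varepsilon\|U\|_\Omega\le\Lambda\varepsilon^2 .$$

The $O(\delta)$ change made in Step 1 is harmless, because $\delta\le2e^{-L}\le C\varepsilon^2$. As $\varepsilon=L^{-\kappa}$, this proves Theorem 1, and with it Theorem A. ∎

**Remark.** Theorem 1 fails for $\kappa>1$. On the planar annulus $\frac12<|x|<1$, let $\Gamma$ be the inner circle and $\omega=\{\frac12<|x|<\frac34\}$. Take $a,b,p$ equal to zero and $v=\nabla\operatorname{Re}(x_1+ix_2)^\ell$. Then $\|v\|_{H^j}\asymp\ell^{\,j+1/2}$ for $j=0,1,2$. With the smallest admissible $M$ and $\delta$ we have $L\asymp\ell$. Hence $\|v\|_\Omega\asymp M/L^2$ and $\|v\|_{H^1}\asymp M/L$. We make no claim about $\kappa=1$.
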